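\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Weighted syzygies of curves via general points}
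\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Erman proved that a curve of high degree, embedded in weighted
projective space by a log complete series, satisfies a weighted form of Green's
$N_p$-condition. We give a short proof of their theorem, normal generation
included, using Serre duality and evaluation at general points. The theorems of
Castelnuovo and Green are recovered along the way.
\end{abstract}

\maketitle

\section{Introduction}

The model for results that turn positivity of a line bundle into linearity of
syzygies is the following theorem of Green, whose case $p=0$ goes back to
Castelnuovo.

\begin{thm}[{\cite[Theorem 4.a.1]{green}}]\label{thm:green}
A line bundle $A$ of degree at least $2g+1+p$, where $p\ge 0$, on a curve $C$ of
genus $g$ satisfies the $N_p$-condition. That is, $\bigoplus_e H^0(A^e)$ is a
quotient of $\Sym H^0(A)$, and its $i$th syzygies are generated in degree $i+1$
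for $1\le i\le p$.
\end{thm}

Brown and Erman \cite{BE} extended Theorem~\ref{thm:green} to curves in weighted
projective space. Their work has been followed by general bounds on nonstandard
graded Betti numbers \cite{positivity} and by studies of weighted rational normal
curves \cite{DS}, weighted scrolls \cite{BR}, and section rings of pointed curves
\cite{BCS}. The purpose of this note is to give a simpler proof of the main
theorem of \cite{BE}.

We first recall their terminology. A \defi{weighted series} for a line bundle $L$
on $C$ is a finite dimensional graded subspace
$W\subseteq\bigoplus_{e\ge1}H^0(L^e)$. We write
$S=\Sym(W)=k[x_0,\dots,x_n]$, where the $x_\ell$ form a homogeneous basis of $W$
with degrees $d_0\le\dots\le d_n$, and we let $w^i$ be the sum of the $i$ largest
of these degrees. The homogeneous maximal ideal of $S$ is $\m$. When $W$ embeds
$C$ in $\PP(W)=\Proj S$, the ideal $I_C$ of the curve is the kernel of
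$S\to\bigoplus_eH^0(L^e)$.

\begin{defn}\label{defn:Np}
The embedding $C\subseteq\PP(W)$ is \defi{normally generated} if
$H^1_\m(S/I_C)=0$. It satisfies the \defi{weighted $N_p$-condition} if, in
addition, $\Tor_i^S(S/I_C,k)_j=0$ whenever $1\le i\le p$ and $j>w^{i+1}$.
\end{defn}

\begin{setup}\label{setup}
Fix a curve $C$ of genus $g$, a line bundle $L$, an effective divisor $D$, and an
integer $d\ge2$. Put $A=L(-D)\subseteq L$, and suppose $\deg A\ge 2g+1$. Let
$W=W_1\oplus W_d$ be a \defi{log complete series of type $(D,d)$}. This means that
$W_1=H^0(A)$ and that $W_d$ is a complement in $H^0(L^d)$ to the image of
$\Sym^dW_1$.
\end{setup}

\begin{thm}[{Brown--Erman \cite[Theorems 1.4 and 1.5]{BE}}]\label{thm:main}
In Setup~\ref{setup}, suppose $\deg A\ge 2g+1+q$ with $q\ge0$. Then
$C\subseteq\PP(W)$ satisfies the weighted $N_{q+d\deg D}$-condition. In
particular, it is normally generated.
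\end{thm}

The proof in \cite{BE}, which is the only earlier one we know of, starts from the
multigraded BGG correspondence and the multigraded Linear Syzygy Theorem of
\cite{linear}. It shows that the low degree syzygies of a canonical module lie in
its strongly linear strand, and this bounds the syzygies of the section ring
$R=\bigoplus_eH^0(L^e)$. The bound is then carried over to $S/I_C$ using
Castelnuovo's theorem, Green's $H^0$-Lemma, the local cohomology of $R/(S/I_C)$,
and a comparison of two linear strands.

We use none of these. Normal generation, the degree bounds, and Castelnuovo's
theorem all come from the next statement, which we prove directly.

\begin{thm}\label{thm:key}
Let $C$ be a curve of genus $g$ and $W$ a weighted series for a line bundle $L$,
with $\dim W_1>g$. Let $\cM_e\subseteq L^e$, for $e\in\ZZ$, be invertible
subsheaves such that $\cM=\bigoplus_e\cM_e$ is stable under multiplication by $W$.
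Assume that
\begin{enumerate}[\rm(a)]
\item $\cM_0=\cO_C$, and $H^1(\cM_e)=0$ for $e>0$;
\item for each $P\in C$, some homogeneous element of $W$ acts bijectively on the
stalk $\cM_P$.
\end{enumerate}
Then the $S$-module $M=\bigoplus_eH^0(\cM_e)$ satisfies
\begin{enumerate}[\rm(1)]
\item $\Tor_i^S(M,k)=0$ for $i\ge n$;
\item $\Tor_i^S(M,k)_j=0$ for $0\le i\le n-g-1$ and $j>w^{i+1}$.
\end{enumerate}
\end{thm}

Taking $\cM_e=L^e$ gives the bound on the syzygies of $R$ in
\cite[Theorem 1.7]{BE}, and also Theorem~\ref{thm:green}. For
Theorem~\ref{thm:main} we take $\cM_e=L^e(-\bar eD)$, where $\bar e$ is the
remainder of $e$ modulo $d$. The module $M$ then turns out to be $S/I_C$ itself, so
no comparison with $R$ is needed.

Several ideas in the argument are borrowed.
\begin{itemize}
\item Combining an exact Koszul complex of sheaves with Serre duality is the method
of Green's Duality Theorem \cite[Theorem 2.c.6]{green} and of the kernel bundle
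technique \cite{GL,laz}. Brown and Erman ask for a weighted version of that
technique in \cite[\S7.3]{BE}.
\item Evaluating in a basis dual to general points comes from Green's proof of his
Vanishing Theorem \cite[Theorem 3.a.1]{green}.
\item The formula $(S/I_C)_e=H^0(L^e(-\bar eD))$, which we reprove, is
\cite[Lemma 6.2(2)]{BE}. Singling out a non-zero-divisor of degree $1$ is also a
step in \cite[Lemmas 5.1 and 5.4]{BE}.
\end{itemize}
We add two observations. First, the Koszul complex remains exact on the subsheaves
$L^e(-\bar eD)$. Second, a dual class of degree greater than $w^{i+1}$ is
determined by coefficients of extremal weight, and Green's evaluation argument
applies to those coefficients whatever the weights are.

As a by-product, we find exactly how far the weighted condition extends.

\begin{cor}\label{cor:sharp}
In Setup~\ref{setup}, let $0\le p\le\dim W_1-2$. Then $C\subseteq\PP(W)$ satisfies
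the weighted $N_{p+d\deg D}$-condition if and only if $A$ satisfies the
$N_p$-condition.
\end{cor}

The note is organized as follows. In \S\ref{sec:examples} we preview the argument
on two examples; the proofs do not depend on them. Theorem~\ref{thm:key} is proved
in \S\ref{sec:key}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:sharp} in
\S\ref{sec:Np}. We end with two questions in \S\ref{sec:questions}.

\subsection*{Notation}
A curve is smooth, projective, and geometrically connected over a field $k$ of any
characteristic. All hypotheses and conclusions above are compatible with field
extension, so we take $k$ to be algebraically closed. Sheaf cohomology is taken on
$C$, the canonical bundle is $\omega$, and
$\beta_{i,j}(M)=\dim\Tor_i^S(M,k)_j$. Numbered references to \cite{BE} follow the
arXiv version.

Besides the Koszul complex and the graded Nakayama lemma, we use three textbook
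facts \cite{hartshorne,eisenbud}.
\begin{itemize}
\item Riemann--Roch: a line bundle $B$ of degree at least $2g$ is base-point free,
with $H^1(B)=0$ and $h^0(B)=\deg B+1-g$.
\item Serre duality: $H^1(\mathcal F)^*\cong\Hom(\mathcal F,\omega)$ for coherent
$\mathcal F$. Also, $h^0(\omega)=g$.
\item Auslander--Buchsbaum: the depth and projective dimension of a nonzero
finitely generated graded $S$-module add up to $n+1$.
\end{itemize}

\section{Examples}\label{sec:examples}

The first example shows where the sheaves $L^e(-\bar eD)$ come from.

\begin{example}[{cf.\ \cite[Example 2.1]{BE}}]
Take $C=\PP^1$, $L=\cO(2)$, $D=\{s=0\}$, and $d=2$, so that
$S/I_C=k[s^2,st,st^3,t^4]$. For $e\ge0$, the degree $e$ part of this ring contains
every binary form of degree $2e$ when $e$ is even, and only those divisible by $s$
when $e$ is odd. Thus it is $H^0(\cM_e)$, where $\cM_e=L^e(-\bar eD)$. Away from
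$D$ the element $s^2\in W_1$ acts bijectively on $\cM$, and at $D$ the element
$t^4\in W_2$ does.
\end{example}

The second shows how the genus enters.

\begin{example}[{cf.\ \cite[Example 2.3]{BE}}]\label{ex:genus2}
Take $g=2$, $\deg L=10$, $\deg D=1$, and $d=2$. Then $x_0,\dots,x_7$ have degree
$1$ and $x_8,x_9$ have degree $2$. Theorem~\ref{thm:main} predicts $N_6$, and the
last group it concerns is $\Tor_6$ in degrees above $w^7=9$.

A dual class in degree $10$ consists of regular differentials $\eta_I$, one for
each $8$-element set $I\subseteq\{0,\dots,9\}$ containing $8$ and $9$, subject to
the equations \eqref{eqn:system} below. Choose the basis $x_0,\dots,x_7$ dual to
general points $P_0,\dots,P_7$. The equations then force $\eta_I$ to vanish at
$P_\ell$ for each of the two indices $\ell\notin I$. Since $g=2$, this gives
$\eta_I=0$.

For $\Tor_7$ each set $I$ omits only one index, and the argument stops. In fact,
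the dual of $\Tor_7$ in degree $11$ is the kernel of
$H^0(A)\otimes H^0(\omega)\to H^0(A\otimes\omega)$. By the base-point free pencil
trick it has dimension $h^0(A\otimes\omega^{-1})=6$, in agreement with the Betti
table computed in \cite{BE}.
\end{example}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

For $I\subseteq\{0,\dots,n\}$, put $d_I=\sum_{\ell\in I}d_\ell$. Thus $w^i$ is the
largest value of $d_I$ with $|I|=i$. We begin by bounding Betti numbers by a system
of linear equations, valid for any homogeneous basis of $W$.

\begin{lemma}\label{lem:dual}
In the setting of Theorem~\ref{thm:key}, fix $i\ge0$ and $j\in\ZZ$. Let $E_{i,j}$
be the space of families $(\eta_I)_{|I|=i+2}$, with
$\eta_I\in\Hom(\cM_{j-d_I},\omega)$, such that
\begin{equation}\label{eqn:system}
\sum_{m\in J}\pm\,x_m\,\eta_{J\setminus m}=0
\qquad\text{for every $J$ with $|J|=i+3$,}
\end{equation}
the signs being those of the Koszul complex. Then $\beta_{i,j}(M)\le\dim E_{i,j}$,
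with equality if $j>w^{i+1}$.
\end{lemma}

\begin{proof}
Let $\cK$ be the degree $j$ part of the Koszul complex of $x_0,\dots,x_n$ on $\cM$,
so that $\cK_i=\bigoplus_{|I|=i}\cM_{j-d_I}$. The complex $H^0(\cK)$ has homology
$\Tor^S_*(M,k)_j$, and the stalk $\cK_P$ has homology $\Tor^S_*(\cM_P,k)_j$. The
latter vanishes, because by (b) some element of $W$ acts bijectively on $\cM_P$,
while it acts as zero on $k$. Hence $\cK$ is exact.

Let $\cZ_i$ be the kernel of $\cK_i\to\cK_{i-1}$. Taking cohomology in
$0\to\cZ_{i+1}\to\cK_{i+1}\to\cZ_i\to0$ gives an exact sequence
\[
0\to\Tor^S_i(M,k)_j\to H^1(\cZ_{i+1})\to H^1(\cK_{i+1}),
\]
whose last term vanishes for $j>w^{i+1}$ by (a). Since $\cZ_{i+1}$ is the cokernel
of $\cK_{i+3}\to\cK_{i+2}$, Serre duality gives
$H^1(\cZ_{i+1})^*\cong\Hom(\cZ_{i+1},\omega)=E_{i,j}$.
\end{proof}

We view $\eta_I$ as a rational section of $\omega\otimes L^{d_I-j}$, and
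\eqref{eqn:system} as an identity of rational sections. By (a) and Serre duality,
\begin{equation}\label{eqn:degrees}
\eta_I=0\ \text{ if } d_I<j,\qquad\text{and}\qquad
\eta_I\in H^0(\omega)\ \text{ if } d_I=j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
If $i\ge n$, there is no set $I$ of size $i+2$, so $E_{i,j}=0$. This proves (1).

For (2), write $\dim W_1=r+1$, so that $r\ge g$, and choose general points
$P_0,\dots,P_r\in C$. Then no nonzero element of $W_1$ vanishes at all of them, and
no nonzero element of $H^0(\omega)$ vanishes at $g$ of them. (These are finitely
many open conditions on $C^{r+1}$. Each is nonempty, since a general point imposes
a nontrivial condition on any nonzero space of sections.) We may therefore choose
the basis $x_0,\dots,x_r$ of $W_1$ so that $x_m(P_\ell)\ne0$ exactly when $m=\ell$.

Let $0\le i\le n-g-1$ and $j>w^{i+1}$, and let $(\eta_I)\in E_{i,j}$. By
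Lemma~\ref{lem:dual}, it suffices to show that every $\eta_I$ is zero.

\medskip
\noindent\emph{Case 1: $0\in I$.} We have
$d_I=1+d_{I\setminus0}\le1+w^{i+1}\le j$. By \eqref{eqn:degrees}, we may assume
that equality holds throughout, and then $\eta_I\in H^0(\omega)$.

The set $G=\{0,\dots,r\}\setminus I$ has at least $g$ elements. Indeed, if
$I\setminus 0$ contains no index of degree $1$, then $|G|=r\ge g$. If it does
contain one, then the maximality of $d_{I\setminus0}=w^{i+1}$ forces it to contain
every index of degree greater than $1$, and so $|G|=(n+1)-(i+2)\ge g$.

For $\ell\in G$, consider \eqref{eqn:system} with $J=I\cup\{\ell\}$. Here
$d_{J\setminus m}=j+1-d_m$. By \eqref{eqn:degrees}, the terms with $d_m>1$ vanish,
and in the remaining terms $\eta_{J\setminus m}$ is a regular differential.
Evaluating at $P_\ell$ leaves only the term $m=\ell$, so $\eta_I(P_\ell)=0$. Thus
$\eta_I$ vanishes at $g$ of the chosen points, and hence $\eta_I=0$.

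\medskip
\noindent\emph{Case 2: $0\notin I$.} By Case 1, equation \eqref{eqn:system} for
$J=I\cup\{0\}$ reads $x_0\eta_I=0$. Hence $\eta_I=0$.
\end{proof}

\section{The coordinate ring and the weighted $N_p$-condition}\label{sec:Np}

We now work in Setup~\ref{setup}. A first application of Theorem~\ref{thm:key}
gives Castelnuovo's theorem.

\begin{lemma}\label{lem:castelnuovo}
The map $\Sym^eH^0(A)\to H^0(A^e)$ is surjective for all $e\ge0$.
\end{lemma}

\begin{proof}
By Riemann--Roch, Theorem~\ref{thm:key} applies to the line bundle $A$, the series
$H^0(A)$, and the sheaves $\cM_e=A^e$. Since $h^0(A)\ge g+2$, we may take $i=0$ in
part (2). So the module $\bigoplus_{e\ge0}H^0(A^e)$ is generated over $\Sym H^0(A)$
in degrees $0$ and $1$, where the assertion is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Riemann--Roch and Lemma~\ref{lem:castelnuovo} give
\[
\dim W_1=\deg A+1-g\ge g+2+q,\qquad
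\dim W_d=h^0(L^d)-h^0(A^d)=d\deg D.
\]
Thus $\dim W_1>g$ and $n-g-1\ge q+d\deg D$. For $e\in\ZZ$, let
$\bar e\in\{0,\dots,d-1\}$ be its remainder modulo $d$, and set
\[
\cM_e=L^e(-\bar eD).
\]
We check the remaining hypotheses of Theorem~\ref{thm:key}. The sheaf $\cM$ is
stable under $W_1=H^0(L(-D))$ because $\overline{e+1}\le\bar e+1$, and under $W_d$
because $\cM_{e+d}=\cM_e\otimes L^d$. Condition (a) holds since $\cM_0=\cO_C$ and
$\deg\cM_e\ge e\deg A\ge 2g+1$ for $e>0$.

For (b), suppose first that $P\notin D$. Then $\cM_e=L^e$ near $P$ for all $e$, and
some $x\in W_1$ is nonzero at $P$ because $A$ is base-point free. If $P\in D$, then
the image of $\Sym^dW_1$ vanishes at $P$. As $L^d$ is base-point free, some
$x\in W_d$ is nonzero at $P$. In either case $x$ acts bijectively on $\cM_P$. So
Theorem~\ref{thm:key} applies to $M=\bigoplus_eH^0(\cM_e)$.

Next we show that $M=S/I_C$. The module $M$ is a submodule of
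$\bigoplus_{e\ge0}H^0(L^e)$ containing $1$, so it contains $S\cdot1=S/I_C$. By part
(2) with $i=0$ and Nakayama's lemma, $M$ is generated in degrees at most
$w^1\le d$. For $0\le e<d$, the space $M_e=H^0(A^e)$ lies in $S/I_C$ by
Lemma~\ref{lem:castelnuovo}. The space $M_d=H^0(L^d)$ lies in $S/I_C$ by the
definition of $W_d$. Hence $M=S/I_C$.

By part (1), $S/I_C$ has projective dimension at most $n-1$. Its depth is therefore
at least $2$, and so $H^1_\m(S/I_C)=0$. Part (2) gives $\Tor_i^S(S/I_C,k)_j=0$ for
$i\le q+d\deg D$ and $j>w^{i+1}$, as required.
\end{proof}

\begin{remark}
The proof did not assume that $W$ embeds $C$, and it recovers this fact: the $d$th
Veronese subring of $S/I_C=M$ is $\bigoplus_eH^0(L^{de})$, so $\Proj(S/I_C)=C$.
\end{remark}

Finally, we use the equality in Lemma~\ref{lem:dual} to look beyond the range of
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
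Put $b=d\deg D$, and let $H=\{r+1,\dots,n\}$ be the set of the $b$ indices of degree
$d$. Let $R_A=\bigoplus_eH^0(A^e)$, viewed as a module over $\Sym H^0(A)$. By
Theorem~\ref{thm:main}, the embedding satisfies the weighted $N_b$-condition, and by
Lemma~\ref{lem:castelnuovo}, $A$ satisfies $N_0$. Since $w^{b+p+1}=db+p+1$, it is
enough to prove, for each $p$ with $1\le p\le r-1$, that
\[
\beta_{b+p,\;db+j}(S/I_C)=\beta_{p,j}(R_A)\qquad\text{for all } j\ge p+2.
\]
We compute both sides by Lemma~\ref{lem:dual}. A set $I$ of size $b+p+2$ has
$d_I\le db+p+2$, with equality exactly when $I\supseteq H$. So by
\eqref{eqn:degrees} the left side vanishes for $j>p+2$, and likewise so does the
right side. For $j=p+2$, the only unknowns on the left are the differentials
$\eta_{I'\cup H}\in H^0(\omega)$ with $I'\subseteq\{0,\dots,r\}$ and $|I'|=p+2$.
They appear only in the equations indexed by sets $J'\cup H$ with
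$J'\subseteq\{0,\dots,r\}$, and these read
\[
\sum_{m\in J'}\pm\,x_m\,\eta_{(J'\setminus m)\cup H}=0.
\]
The signs are the Koszul signs for $J'$, because the indices in $H$ come last. This
is the system that computes $\beta_{p,p+2}(R_A)$.
\end{proof}

\section{Questions}\label{sec:questions}

\subsection{Stacky curves}
Section rings on stacky curves are built from the round-downs of the multiples of a
$\mathbb Q$-divisor, and so they too have the form $\bigoplus_eH^0(\cM_e)$. For
canonical rings, however, $H^1(\cM_1)\neq0$, and hypothesis (a) of
Theorem~\ref{thm:key} fails.

\begin{question}
Can the system \eqref{eqn:system} be used to prove weighted $N_p$-conditions for
canonical rings of stacky curves, in the direction proposed in \cite[\S7.4]{BE}?
\end{question}

\subsection{Higher dimensions}
The sheaves $L^e(-\bar eD)$ make sense on any smooth projective variety. If $L(-D)$
and $L^d$ are base-point free, the argument of \S\ref{sec:Np} shows that the Koszul
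complex of a log complete series is still exact on them.

\begin{question}
Under what positivity hypotheses does Corollary~\ref{cor:sharp} have an analogue in
higher dimensions, reducing weighted $N_p$-conditions to classical ones for $L(-D)$?
\end{question}

\begin{thebibliography}{BCS26}

\bibitem[BCS26]{BCS}
M.~Banks, J.~Cobb, and M.~Sayrafi,
\emph{Weighted syzygies of pointed curves}, arXiv:2609.00312.

\bibitem[BR26]{BR}
M.~Banks and R.~Ramkumar,
\emph{Varieties of minimal degree in weighted projective space}, arXiv:2604.17735.

\bibitem[BE22]{linear}
M.~K. Brown and D.~Erman,
\emph{Linear strands of multigraded free resolutions}, arXiv:2202.00402.

\bibitem[BE23]{positivity}
M.~K. Brown and D.~Erman,
\emph{Positivity and nonstandard graded Betti numbers}, arXiv:2302.07403.

\bibitem[BE25]{BE}
M.~K. Brown and D.~Erman,
\emph{Linear syzygies of curves in weighted projective space},
Compos. Math. \textbf{161} (2025), 916--944; arXiv:2301.09150.

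\bibitem[DS24]{DS}
C.~M. Davis and A.~Sobieska,
\emph{Rational normal curves in weighted projective space}, arXiv:2410.04586.

\bibitem[Eis95]{eisenbud}
D.~Eisenbud,
\emph{Commutative algebra with a view toward algebraic geometry},
Grad. Texts in Math. 150, Springer, 1995.

\bibitem[Gre84]{green}
M.~L. Green,
\emph{Koszul cohomology and the geometry of projective varieties},
J. Differential Geom. \textbf{19} (1984), 125--171.

\bibitem[GL88]{GL}
M.~Green and R.~Lazarsfeld,
\emph{Some results on the syzygies of finite sets and algebraic curves},
Compositio Math. \textbf{67} (1988), 301--314.

\bibitem[Har77]{hartshorne}
R.~Hartshorne,
\emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem[Laz89]{laz}
R.~Lazarsfeld,
\emph{A sampling of vector bundle techniques in the study of linear series},
Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989, 500--559.

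\end{thebibliography}

\end{document}
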